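\documentclass[11pt,a4paper]{article}
\usepackage[left=2.2cm,right=2.2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks,colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FM}{\mathcal{FM}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PL}{\mathcal{P}_{\rm Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Learnability of Nonlinear Port-Hamiltonian Systems:\\ Potential Wells Are Universal for Passive Filters}}
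\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The expressive power of nonlinear port-Hamiltonian systems with hidden state is determined. It is shown that a fading memory input/output map can be approximated by these systems, uniformly over an infinite time horizon, if and only if it is passive. The simplest such systems suffice: a particle that starts at rest at the bottom of a potential well, with constant scalar friction and a constant input matrix. For a map that is not passive, the optimal error equals the largest energy that can be extracted from it per unit of $L^1$ norm of the input. On finite horizons no friction is needed, so lossless canonical Hamiltonian systems with positive energy are dense among the passive maps. Moreover, every stable $d$-dimensional black-box model of a passive $m$-port can be converted into a potential well with $2d+4m+3$ degrees of freedom and, up to an arbitrarily small term, at most twice the error. Optimal approximation and minimax learning rates follow for Lipschitz maps. Convex potentials are shown not to be universal, even when their dimension is unrestricted.
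\end{abstract}

\tableofcontents

\section*{Glossary of main symbols}
\addcontentsline{toc}{section}{Glossary of main symbols}
\begin{tabular}{ll}
$m$, $T$, $I$ & Number of ports, time horizon (possibly infinite), and time interval\\
$\U$, $\K$ & Inputs and input histories, bounded by $M$ and $L$-Lipschitz\\
$u_t$ & History of the input $u$ at time $t$\\
$\FM$, $\|\cdot\|$ & Fading memory filters and the uniform norm on filters\\
$\Delta(F)$ & Activity of the filter $F$, see \eqref{activity}\\
$(V,B,\gamma)$ & Potential, input matrix, and friction of a potential well, see \eqref{well}\\
$\W_n$, $\W$ & Filters of wells with at most $n$, or any number of, degrees of freedom\\
$\PL$ & Passive filters with a $1$-Lipschitz functional
\end{tabular}

\section{Introduction}

A model of a physical device that is learned from data is usually meant to be connected to other systems. It is then essential that the model does not create energy, since even a small spurious source can destabilize the interconnection. This requirement is called {\it passivity} \cite{Willems}. Port-Hamiltonian systems \cite{vdSJ} satisfy it by construction, and they have become a standard hypothesis class in physics-informed machine learning \cite{Zhong,Desai,Roth,Shali}.

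Imposing a structure is harmless only if it does not exclude the behavior that has to be learned. For unstructured models this is settled by the theorem of Boyd and Chua \cite{BC} and its descendants in reservoir computing \cite{GO}: every fading memory input/output map, or {\it filter}, is approximated for all time by finite-dimensional state-space systems. These theorems give no guarantee that the approximants are passive. For structured models with hidden state, the question was taken up by Ortega and Yin \cite{OY}. They solved the identification problem for canonical linear lossless systems with one port, and they showed how to learn without knowing the state dimension. Outside the canonical case, their representations face a trade-off between {\it structure preservation} and {\it expressive power}. They presented the linear theory as a first step, and it leaves the following questions open. Which nonlinear filters can be learned by port-Hamiltonian systems? Is there a family that is both structure-preserving and fully expressive? How many additional states, and how much additional data, does the structure cost?

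The closest earlier results are the following. Rational passive transfer matrices are realized by classical network synthesis \cite{AV}. Sandberg, Delvenne, and Doyle \cite{SDD} proved that a {\it linear} system is passive exactly when it can be approximated on finite horizons by linear lossless ones. Their nonlinear lossless approximants start with a large stored energy, and hence imitate active systems as well. Karsai et al.\ \cite{Karsai} construct port-Hamiltonian representations of nonlinear passive systems whose state equations and storage function are known. The recent universality theorems in \cite{DiPersio,Brantner} concern targets that already are port-Hamiltonian or forced Hamiltonian systems on a given state space, on compact sets and finite horizons. Lanthaler, Rusch, and Mishra \cite{LRM} showed that oscillator networks approximate causal operators on finite horizons, but their readout is free and is not conjugate to the input, so no passivity constraint is present. Tao \cite{Tao} characterized the compact nonsingular flows that embed in a potential well; there are no ports in that problem. To our knowledge, it was not known whether a passive nonlinear fading memory filter can always be approximated for all time by finite-dimensional passive systems of any kind.

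This paper answers the three questions. Theorem \ref{main} computes the uniform distance from an arbitrary fading memory filter $F$ to the port-Hamiltonian filters. It equals
\[
\Delta(F)=\sup_{u,t}\ \frac{\big(-\int_0^t u\cdot F(u)\,ds\big)_+}{\int_0^t|u|\,ds},
\]
so that {\it passivity is the only obstruction}. The distance does not change if we use only the Newtonian systems
\[
\ddot q+\gamma\dot q+\nabla V(q)=Bu,\qquad y=B^T\dot q,
\]
started at rest at the unique critical point of a nonnegative potential. The horizon may be infinite, and if it is finite we can take $\gamma=0$. The potential belongs to an explicit family, built from one hidden layer of sine units, all of whose members are structure-preserving. The number of degrees of freedom of the damped well is linear in the dimension of any stable realization of $F$, and {\it does not depend on the accuracy}.

Section \ref{sec:rep} contains the construction. Its starting point is that every passive fading memory filter becomes exponentially passive after adding an arbitrarily small dry friction term. This allows us to build a finite-dimensional storage function with no initial energy. We then pass to a gradient system and finally to a potential well, with estimates that are uniform in time. The tools borrowed from elsewhere are energy tanks from robotics \cite{Califano}, the relation between Lyapunov functions and gradient flows \cite{Barta}, isometric embeddings (used for potential wells in \cite{Tao}), stiff constraints \cite{RU}, and oscillator baths \cite{Zwanzig,CL,SDD}. Section \ref{sec:obs} shows that universality fails for convex potentials, and on the infinite horizon also for superlinear ones. Section \ref{sec:rates} shows that potential wells attain the same optimal approximation and learning rates as unstructured models.

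\section{Preliminaries}

We first fix the classes of inputs, filters, and systems that are used throughout. The symbol $|\cdot|$ denotes the Euclidean norm or the associated operator norm, and $s_+=\max(s,0)$.

\subsection{Filters and fading memory}

Fix $m\ge1$, constants $M,L>0$, and a horizon $T\in(0,\infty]$. Let $I=[0,T]$ if $T<\infty$ and $I=[0,\infty)$ otherwise. As in \cite{BC}, signals are bounded in amplitude and slope. The sets of {\it inputs} and {\it histories} are
\begin{align*}
\U&=\{u:\R\to\R^m \mid |u|\le M,\ \operatorname{Lip}(u)\le L,\ u=0\text{ on }(-\infty,0]\},\\
\K&=\{v:(-\infty,0]\to\R^m \mid |v|\le M,\ \operatorname{Lip}(v)\le L\}.
\end{align*}
The history of $u$ at time $t$ is $u_t=u(t+\cdot)\in\K$. The norm $\|v\|_*=\sup_{s\le0}e^s|v(s)|$ induces on $\K$ the topology of locally uniform convergence, and $\K$ is compact by the Arzel\`a--Ascoli theorem.

A {\it filter} is a map $F:\U\to C(I,\R^m)$, and we write
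\[
\|F\|=\sup_{u\in\U}\ \sup_{t\in I}|F(u)(t)|.
\]
The filter has {\it fading memory}, written $F\in\FM$, if $F(u)(t)=\varphi(u_t)$ for a continuous {\it functional} $\varphi:\K\to\R^m$ with $\varphi(0)=0$. When $T<\infty$, this holds for every causal, time-invariant filter that maps $0$ to $0$ and is continuous for the uniform norm on $I$. Indeed, the output at time $T$ defines $\varphi$ on the closed set of histories that vanish on $(-\infty,-T]$, and Tietze's theorem extends it to $\K$.

\subsection{Stable state-space systems}

Our unstructured models are the systems
\begin{equation}\label{ss}
\dot x=f(x,u),\qquad y=h(x,u),\qquad x(0)=0\in\R^d,
\end{equation}
where $f$ and $h$ are smooth and vanish at $(0,0)$. The memoryless case $d=0$ is allowed. A {\it $\delta$-trajectory} with input $u\in\U$ is a $C^1$ curve $x:[0,t_1]\to\R^d$, $t_1\in I$, such that $x(0)=0$ and $|\dot x-f(x,u)|\le\delta$.

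\begin{definition}\label{stable}
The system \eqref{ss} is {\rm stable} if the following two conditions hold.
\begin{description}
\item[(S1)] All eigenvalues of $D_xf(0,0)$ have negative real part.
\item[(S2)] There is a continuous map $X:\K\to\R^d$ with the following property. For each $\eta>0$ there is $\delta>0$ such that every $\delta$-trajectory, with any input $u\in\U$, satisfies $|x(t)-X(u_t)|\le\eta$ throughout its domain.
\end{description}
\end{definition}

Condition (S2) is a robust form of the echo state property. It implies that the exact solution exists on $I$ and equals $X(u_t)$, and that $X(0)=0$. A stable system therefore has a fading memory filter, with functional $h(X(v),v(0))$. The next statement shows that stability costs no expressive power. Its first part is a quantitative form of the Boyd--Chua theorem. All proofs are collected in the appendices.

\begin{proposition}\label{reservoir}~
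\begin{description}
\item[(i)] Let $F\in\FM$, and let $\omega$ be the modulus of continuity of its functional for $\|\cdot\|_*$. For each $k\ge1$ there is a stable system of dimension $mk$, with $f$ linear, whose filter $F_k$ satisfies $\|F-F_k\|\le2\omega(C/k)$. The constant $C$ depends only on $M$ and $L$.
\item[(ii)] Let $T<\infty$. If the solutions of \eqref{ss} exist on $I$ for all $u\in\U$, then its filter is a uniform limit of filters of stable systems of the same dimension.
\end{description}
\end{proposition}

\subsection{Passivity and port-Hamiltonian systems}

A filter $F$ is {\it passive} if $\int_0^tu\cdot F(u)\,ds\ge0$ for all $u\in\U$ and $t\in I$. We measure the failure of this property by the {\it activity}
\begin{equation}\label{activity}
\Delta(F)=\sup\left\{\frac{\big(-\int_0^t u\cdot F(u)\,ds\big)_+}{\int_0^t|u|\,ds}\ \middle|\ u\in\U,\ t\in I,\ \int_0^t|u|\,ds>0\right\}.
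\end{equation}
Thus $F$ is passive exactly when $\Delta(F)=0$, and any two filters satisfy
\begin{equation}\label{lip}
\Delta(F)\le\Delta(G)+\|F-G\|.
\end{equation}

A {\it port-Hamiltonian system} started at rest is given by
\begin{equation}\label{ph}
\dot x=[J(x)-R(x)]\nabla H(x)+g(x)u,\qquad y=g(x)^T\nabla H(x),\qquad x(0)=0,
\end{equation}
where $J=-J^T$, $R=R^T\ge0$, and $H\ge H(0)=0$. Along solutions $\frac{d}{dt}H\le u\cdot y$, so its filter, when defined, is passive. We single out a small subfamily.

\begin{definition}
A {\rm potential well} with $n$ degrees of freedom is a system
\begin{equation}\label{well}
\ddot q+\gamma\dot q+\nabla V(q)=Bu,\qquad y=B^T\dot q,\qquad q(0)=\dot q(0)=0,
\end{equation}
where $\gamma\ge0$, $B\in\R^{n\times m}$, and $V:\R^n\to[0,\infty)$ is smooth and proper, with $V(0)=0$, positive-definite Hessian at $0$, and no other critical point. The well is {\rm lossless} if $\gamma=0$. We denote by $\W_n$ the set of filters of wells with at most $n$ degrees of freedom, and we set $\W=\bigcup_n\W_n$.
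\end{definition}

A well is the case of \eqref{ph} in which $x=(q,p)$, $H=\frac12|p|^2+V(q)$, $J$ is the canonical symplectic matrix, $R=\operatorname{diag}(0,\gamma\Id_n)$, and $g$ is constant. Lossless wells are therefore nonlinear counterparts of the normal form systems in \cite{OY}. Since $\frac{d}{dt}H\le M|B|\sqrt{2H}$, solutions exist for all time and are bounded on bounded intervals, uniformly in $u\in\U$.

We call a function $U:\R^N\to\R$ {\it elementary} if $U(\zeta)=\sum_{j=1}^NU_j(\zeta_j)$, where each $U_j(s)$ is $\alpha_js^2$ or $\alpha_j\log\cosh(\beta_js)$ with $\alpha_j,\beta_j>0$. Such a function is proper, its Hessian is bounded and positive definite, and its only critical point is the origin.

\subsection{The Nash--Kuiper theorem}

A closed Riemannian $N$-manifold that embeds smoothly in $\R^{N+1}$ has an isometric embedding of class $C^1$ in $\R^{N+1}$ \cite{Nash,Kuiper}. The $N$-torus embeds smoothly in $\R^{N+1}$, which gives the following statement.

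\begin{theorem}[{\bf Nash, Kuiper}]\label{NK}
Let $\mathsf G$ be a smooth $\Pi\mathbb Z^N$-periodic map from $\R^N$ to the symmetric positive-definite $N\times N$ matrices, where $\Pi>0$. There is a $\Pi\mathbb Z^N$-periodic $C^1$ map $\Psi:\R^N\to\R^{N+1}$ such that $D\Psi^TD\Psi=\mathsf G$.
\end{theorem}

\section{Potential wells are universal for passive filters}

We can now state the main result. By a {\it sine network} we mean a finite sum of terms $c\sin(\omega\cdot q+\vartheta)$ with vector coefficients $c$.

\begin{theorem}\label{main}
Let $T\in(0,\infty]$, $F\in\FM$, and $\eps>0$.
\begin{description}
\item[(i)] Every passive filter $G$ satisfies $\|F-G\|\ge\Delta(F)$, and there is a potential well whose filter $G$ satisfies $\|F-G\|\le\Delta(F)+\eps$. Hence
\[
\inf_{G\in\W}\|F-G\|=\Delta(F).
\]
In particular, $F$ is a uniform limit of port-Hamiltonian filters if and only if it is passive.
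\item[(ii)] If $F$ is the filter of a stable system of dimension $d$, the well in {\bf(i)} can be chosen with $n=2d+4m+3$ degrees of freedom and with a potential of the form
\begin{equation}\label{form}
V(q_1,q_2)=V_1(q_1)+\frac c2\,|q_2-\Theta(q_1)|^2,
\end{equation}
where $V_1$ is elementary, $c>0$, and $\Theta$ is a sine network with $\Theta(0)=0$.
\item[(iii)] If $T<\infty$, the well in {\bf(i)} can be chosen lossless.
\end{description}
\end{theorem}

The dimension bound in (ii) is for wells with $\gamma>0$. Part (iii) adds oscillators whose number we do not estimate.

\begin{corollary}[{\bf The cost of structure preservation}]\label{cost}
Let $\widehat F$ be the filter of a stable system of dimension $d$, and let $\eps>0$. There is $G\in\W_{2d+4m+3}$ such that, simultaneously for all passive filters $F$,
\[
\|G-F\|\le2\|\widehat F-F\|+\eps.
\]
\end{corollary}

\begin{remark}[{\bf Structure preservation and expressive power}]
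Every function of the form \eqref{form} is an admissible potential, because the diffeomorphism $(q_1,q_2)\mapsto(q_1,q_2-\Theta(q_1))$ turns it into an elementary function. A model in this family is therefore exactly port-Hamiltonian, whatever errors are made in estimating its parameters. If $\gamma>0$, its unforced equilibrium is globally asymptotically stable by LaSalle's principle. By Proposition \ref{reservoir}(i) and Theorem \ref{main}(ii), the same family approximates every passive fading memory filter. For uniform approximation from rest, the two requirements discussed in \cite{OY} are thus compatible. Letting $J$, $R$, and $g$ depend on the state, or allowing non-separable Hamiltonians, does not enlarge the set of fading memory filters that can be approximated.
\end{remark}

\begin{example}[{\bf Reciprocity does not survive in the limit}]
A linear well has the symmetric transfer matrix $sB^T(s^2\Id_n+\gamma s\Id_n+\nabla^2V)^{-1}B$. The gyrator $(y_1,y_2)=(u_2,-u_1)$ is passive and has an antisymmetric one. Nevertheless, Theorem \ref{main}(ii) with $d=0$ and $m=2$ shows that it is approximated to any accuracy, and for all time, by wells with eleven degrees of freedom. Thus the Onsager relations, which constrain the limits of reversible linear systems \cite{SDD}, do not constrain the limits of nonlinear ones.
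\end{example}

\begin{remark}[{\bf What can be identified}]
The exact input/output maps of Hamiltonian systems obey self-adjointness conditions \cite{CvdS}. Theorem \ref{main}(iii) shows that these conditions cannot be tested at finite precision unless the complexity of the model is limited. No such experiment, on a finite horizon and with inputs in $\U$, can rule out that a passive device with a filter in $\FM$ is a frictionless particle in a potential well.
\end{remark}

\section{Tank, gradient, and mechanical representations}\label{sec:rep}

Theorem \ref{main} is proved by passing through the following chain of representations:
\[
\text{stable system}\ \longrightarrow\ \text{tank system}\ \longrightarrow\ \text{gradient system}\ \longrightarrow\ \text{well}\ \longrightarrow\ \text{lossless well}.
\]
The first step changes the filter by little more than its activity, and the others change it arbitrarily little. The tank and gradient systems tolerate small persistent errors in their state equations. This is what makes the infinite horizon accessible.

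\subsection{The tank representation}

Passivity controls the work done since the initial time. A system that forgets its past can only keep track of discounted work. The following lemma connects the two.

\begin{lemma}[{\bf Discounted passivity}]\label{discount}
Let $F\in\FM$ and $a>\Delta(F)$. There is $\lambda>0$ such that
\[
\int_0^te^{-\lambda(t-s)}\big(u\cdot F(u)+a|u|\big)(s)\,ds\ge0\qquad\text{for all }u\in\U,\ t\in I.
\]
\end{lemma}

Given a system \eqref{ss} and positive numbers $a,\iota,\lambda,r,\mu$, we add a scalar state $\ell$ with $\ell(0)=0$ and define the {\it tank system}
\begin{equation}\label{tank}
\left\{
\begin{aligned}
\dot x&=f(x,u),\\
\dot\ell&=-\lambda\ell+u\cdot\tilde h(x,u),\\
y&=\tanh(\ell/r)\,\tilde h(x,u)+\mu u,
\end{aligned}\right.
\qquad\text{where}\quad \tilde h(x,u)=h(x,u)+\frac{a\,u}{\sqrt{|u|^2+\iota^2}}.
\end{equation}
We abbreviate it as $\dot\xi=f_1(\xi,u)$, $y=h_1(\xi,u)$, with $\xi=(x,\ell)$. It is passive for all $f$ and $h$, since $\frac{d}{dt}\,r\log\cosh(\ell/r)\le u\cdot y$. Gating an action by an energy budget is the principle of energy tanks \cite{Califano}. What has to be shown here is that a tank that starts empty, and leaks, does not spoil the approximation at any time.

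\begin{proposition}\label{tankprop}
Let \eqref{ss} be stable with filter $F$, and let $\eps>0$. After a linear change of the coordinates $x$, the parameters in \eqref{tank} can be chosen so that:
\begin{description}
\item[(i)] The tank system is stable, and its filter $F_1$ satisfies $\|F_1-F\|\le\Delta(F)+\eps$.
\item[(ii)] Let $\mathcal R$ be the closure of the set of states $\xi(t)$ reached with $u\in\U$ and $t\in I$. There are an elementary function $S$ on $\R^{d+1}$ and an open set $O\supset\mathcal R$ such that
\begin{equation}\label{diss}
\nabla S(\xi)\cdot f_1(\xi,w)\le w\cdot h_1(\xi,w)\qquad\text{for }\xi\in O,\ |w|\le M+1.
\end{equation}
\end{description}
\end{proposition}

\subsection{The gradient representation}

An autonomous system with a strict Lyapunov function is a gradient flow away from its equilibria \cite{Barta}. In the presence of an input, the corresponding metric would depend on the input. We remove this dependence by adding a fast state $w$ that tracks the input while contributing almost nothing to the output.

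\begin{proposition}\label{gradprop}
Let $F_1$ be as in Proposition \ref{tankprop}, let $\eps>0$, and set $N=d+1+2m$. There are an elementary function $U$ on $\R^N$, a matrix $P\in\R^{N\times m}$, numbers $\Pi,\delta,R>0$, and a smooth $\Pi\mathbb Z^N$-periodic field $\mathsf M$ of symmetric positive-definite matrices with the following property. Every $\delta$-trajectory of
\begin{equation}\label{grad}
\dot\zeta=\mathsf M(\zeta)\,\phi(\zeta,u),\qquad \phi(\zeta,u):=Pu-\nabla U(\zeta),
\end{equation}
with any input $u\in\U$, satisfies $|\phi(\zeta,u)|\le R$ and $|P^T\dot\zeta-F_1(u)|\le\eps$ throughout its domain.
\end{proposition}

\subsection{The mechanical representation}

The state-dependent matrix $\mathsf M$ is now absorbed into the potential. We use Theorem \ref{NK} to construct a corrugated graph whose induced metric is close to $\mathsf M^{-1}$, and we confine a light, damped particle to that graph.

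\begin{proposition}\label{mechprop}
In the setting of Proposition \ref{gradprop}, there is a well with $2N+1$ degrees of freedom and a potential of the form \eqref{form} whose filter $G$ satisfies $\|G-F_1\|\le\eps$.
\end{proposition}

\subsection{The lossless representation}

The last step is the classical replacement of friction by a bath of oscillators \cite{Zwanzig,CL,SDD}. We include a proof because we need convergence of the velocities, uniformly over $\U$.

\begin{proposition}\label{bathprop}
If $T<\infty$, every filter in $\W$ is a uniform limit of filters of lossless wells.
\end{proposition}

\section{Convex and superlinear potentials are not universal}\label{sec:obs}

The potentials that we construct are not convex, and they grow only linearly in some directions. Convex energies are often imposed in order to guarantee stability \cite{Roth}, and the usual reason to relax this constraint is the presence of several equilibria \cite{Nguyen}. For wells, both features of our construction are unavoidable even for targets with finite memory.

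\begin{proposition}\label{obs}
Let $m\ge1$ be arbitrary.
\begin{description}
\item[(i)] If $q\cdot\nabla V(q)\ge0$ for all $q$, in particular if $V$ is convex, then the output of \eqref{well} satisfies
\begin{equation}\label{virial}
\int_0^tu(s)\cdot\Big(\int_0^sy\Big)ds\ \ge\ -4t\max_{0\le s\le t}\int_0^su\cdot y\qquad\text{for all }t\in I.
\end{equation}
There is a passive $F\in\FM$ that violates \eqref{virial}. Its distance to the filters of these wells is bounded below by a positive constant independent of $n$, $V$, $B$, and $\gamma$.
\item[(ii)] If $T=\infty$ and $V(q)/|q|\to\infty$ as $|q|\to\infty$, the filter of \eqref{well} is at distance at least $M$ from the passive filter $y=u$.
\end{description}
\end{proposition}

\section{Optimal approximation and learning rates}\label{sec:rates}

Let $\PL$ be the set of passive filters in $\FM$ that have a functional with $|\varphi(v)-\varphi(v')|\le\|v-v'\|_*$. In an {\it experiment} on an unknown filter $F$, the learner chooses $u\in\U$ and $t\in I$, possibly at random and depending on earlier results, and observes $F(u)(t)$ plus an independent standard Gaussian vector.

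\begin{theorem}\label{rates}
There are constants $0<c<C$, depending only on $m$, $M$, $L$, and $T\in(0,\infty]$, such that:
\begin{description}
\item[(i)] For every $n\ge1$,
\[
\frac cn\ \le\ \sup_{F\in\PL}\ \inf_{G\in\W_n}\|F-G\|\ \le\ \frac Cn.
\]
The lower bound remains true if $G$ ranges over the filters of all systems \eqref{ss} of dimension at most $2n$.
\item[(ii)] For every $\nu\ge2$ there is a learner that makes at most $\nu$ experiments and returns $\widehat G\in\W_{\lceil\log\nu\rceil}$ with
\[
\sup_{F\in\PL}\mathbb E\|\widehat G-F\|\le\frac{C}{\log\nu}.
\]
Every learner that makes at most $\nu$ experiments, whatever kind of filter it returns, has worst-case expected error at least $c/\log\nu$ on $\PL$.
\end{description}
\end{theorem}

Potential wells therefore use, up to constants, the smallest possible state dimension, and they attain the minimax rate. That rate is slow because the class $\PL$ is large. For any smaller class of passive filters, Corollary \ref{cost} transfers to potential wells whatever uniform rate is achieved by stable black-box models.

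\section{Practical implementation of the results}

The results can be used in three situations.

\begin{itemize}
\item Case 1: A stable black-box model of a passive device is available, together with a bound $\eps_0$ on its uniform error. Its activity is at most $\eps_0$ by \eqref{lip}, and the proof of Proposition \ref{tankprop} applies with $\eps_0$ in place of $\Delta(F)$. The explicit modification \eqref{tank} then gives an exactly passive model with one more state and error at most $2\eps_0+\eps$. No retraining is involved.
\item Case 2: Only passivity and fading memory are known. One may train the readout $h$ in \eqref{tank} over a fixed linear reservoir, or the parameters in \eqref{form}. Both families are passive by construction and approximate the target as their size grows.
\item Case 3: The horizon is finite and a conservative model is required, for instance in order to use a symplectic integrator. The friction of a trained well is replaced by the explicit bath \eqref{bath}.
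\end{itemize}

\section{Conclusions}

We have shown that passivity is the only property of a fading memory filter that matters for its approximation by port-Hamiltonian systems, and we have computed the optimal error when passivity fails. Potential wells with constant friction already reach this error, with a state dimension proportional to that of any stable realization. On finite horizons, lossless wells reach it too.

Several limitations should be kept in mind. The results concern systems started at rest and inputs of bounded amplitude and slope. We bound the number of degrees of freedom of the damped wells, but not their stiffness, the width of the sine network, or the size of the bath. On the infinite horizon, the wells are uniformly close to a fading memory filter, but we do not claim that they have fading memory themselves. Finally, we have not studied the convergence of gradient-based training.

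\section{Appendices}

\subsection{Proof of Proposition \ref{reservoir}}

\noindent{\bf Proof of part (i).} Consider $\dot x_j=-jx_j+u$, with $x_j\in\R^m$ and $j=2,\dots,k+1$. Condition (S1) is clear. A $\delta$-trajectory stays within $\delta/2$ of the solution, so (S2) holds with $X_j(v)=\int_{-\infty}^0e^{js}v(s)\,ds$. Put $Y(v)=(X(v),v(0))$.

Suppose that $Y(v)=Y(v')$. Define $g(r)=r\,(v-v')(\log r)$ on $(0,1]$ and $g(0)=0$. Then $g$ is $2(M+L)$-Lipschitz, $g(1)=0$, and $\max|g|=\|v-v'\|_*$. Moreover $\int_0^1r^{j-2}g\,dr=X_j(v)-X_j(v')=0$. Integration by parts gives $\int_0^1p\,g'\,dr=0$ for every polynomial $p$ of degree at most $k$. By Jackson's theorem in $L^1$ \cite[Chapter 7]{DL}, for each $r_0\in[0,1]$ there is such a polynomial with $\|\mathbf 1_{[0,r_0]}-p\|_{L^1(0,1)}\le C_0/k$, where $C_0$ is an absolute constant. Hence
\[
|g(r_0)|=\Big|\int_0^1(\mathbf 1_{[0,r_0]}-p)\,g'\,dr\Big|\le\frac{2C_0(M+L)}k.
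\]
Set $C=4C_0(M+L)$. By compactness of $\K$, there is $\rho>0$ such that $|Y(v)-Y(v')|\le\rho$ implies $\|v-v'\|_*\le C/k$. Cover $Y(\K)$ by finitely many open balls of radius $\rho$ centered at points $Y(v^i)$. Take smooth functions $\vartheta_i\ge0$, supported in these balls, whose sum is $1$ on $Y(\K)$. Then $h_0=\sum_i\vartheta_i\,\varphi(v^i)$ satisfies $|h_0\circ Y-\varphi|\le\omega(C/k)$ on $\K$. In particular $|h_0(0)|\le\omega(C/k)$, so the readout $h=h_0-h_0(0)$ has the required property.

\medskip\noindent{\bf Proof of part (ii).} The restrictions to $I$ of the inputs form a compact subset of $C(I,\R^m)$, and solutions depend continuously on the input. All solutions therefore lie in one compact set, and the input-to-state map has a continuous functional $X$. Gronwall's inequality on a compact neighborhood of that set gives (S2).

Let $\vartheta:\R^d\times\R^m\to[0,1]$ be smooth, equal to $1$ near the origin, and supported in the ball of radius $\iota$. The map $f_\iota=(1-\vartheta)f-\vartheta x$ satisfies (S1), and $\sup|f_\iota-f|\to0$ as $\iota\to0$. Its solutions are thus $\delta$-trajectories of $f$ with $\delta\to0$. For small $\iota$ they exist on $I$, and they converge to those of $f$ uniformly in $u$ and $t$. By the previous paragraph $f_\iota$ also satisfies (S2). \qed

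\subsection{Proof of Lemma \ref{discount}}

Write $\Delta=\Delta(F)$, $\beta=(a-\Delta)/2$, and $C=2\max_\K|\varphi|$. Note that $\Delta\le C/2$. By uniform continuity there is $\tau\ge M/L$ such that $|\varphi(v)-\varphi(v')|\le\beta$ whenever $v=v'$ on $[-\tau,0]$. Fix $u\in\U$ and $t\in I$, and set $p=u\cdot F(u)+(\Delta+\beta)|u|$. We claim that
\begin{equation}\label{restart}
\int_{s_0}^tp\,ds\ \ge\ -C\int_0^t|u(s)|\,\mathbf 1_{\{|s-s_0|\le\tau\}}\,ds\qquad\text{for }0\le s_0\le t.
\end{equation}
Define $\tilde u=u$ on $[s_0,\infty)$, and
\[
\tilde u(s)=\big(|u(s_0)|-L(s_0-s)\big)_+\frac{u(s_0)}{|u(s_0)|}\qquad\text{for }s\le s_0,
\]
where the right-hand side is $0$ if $u(s_0)=0$. This function is $L$-Lipschitz and $|\tilde u|\le|u|$, so $\tilde u\in\U$. It vanishes before $s_0-\tau$. By the definition of $\Delta$,
\[
0\le\int_0^t\big(\tilde u\cdot F(\tilde u)+\Delta|\tilde u|\big)\,ds.
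\]
The integrand is zero before $s_0-\tau$. It is at most $C|u|$ on $[s_0-\tau,s_0]$ and at most $p+C|u|$ on $[s_0,s_0+\tau]$. For $s\ge s_0+\tau$ the histories $\tilde u_s$ and $u_s$ agree on $[-\tau,0]$, so it is at most $p$. This proves \eqref{restart}.

We now use $e^{\lambda s}=1+\lambda\int_0^se^{\lambda s_0}ds_0$, Fubini's theorem, the inequality $\int_0^tp\ge0$, and \eqref{restart}:
\begin{align*}
\int_0^te^{\lambda s}p\,ds&=\int_0^tp\,ds+\lambda\int_0^te^{\lambda s_0}\Big(\int_{s_0}^tp\,ds\Big)ds_0\\
&\ge-C\int_0^t|u(s)|\Big(\lambda\int_{s-\tau}^{s+\tau}e^{\lambda s_0}ds_0\Big)ds=-2C\sinh(\lambda\tau)\int_0^te^{\lambda s}|u|\,ds.
\end{align*}
Since $u\cdot F(u)+a|u|=p+\beta|u|$, any $\lambda>0$ with $2C\sinh(\lambda\tau)\le\beta$ works. \qed

\subsection{Proof of Proposition \ref{tankprop}}

\noindent{\bf Choice of the parameters.} By (S1) and Lyapunov's theorem, after a linear change of coordinates there are $c,r_0>0$ such that $x\cdot f(x,0)\le-c|x|^2$ for $|x|\le r_0$. Let $X$ be as in (S2) and let $\varphi(v)=h(X(v),v(0))$. Set
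\[
\beta=\eps/5,\qquad a=\Delta(F)+2\beta,\qquad\mu=\beta/M.
\]
Let $\lambda$ be given by Lemma \ref{discount} for the value $\Delta(F)+\beta$. The function $[v]=\int_{-\infty}^0e^{\lambda s}|v(s)|\,ds$ is continuous on the compact set $\K$ and vanishes only at $v=0$. Hence there is $\ell_0>0$ such that
\[
\beta[v]\le2\ell_0\quad\Longrightarrow\quad|X(v)|\le r_0/2\ \text{ and }\ |\varphi(v)|\le\beta.
\]
Finally, choose $\iota,r>0$ with $a\iota/\lambda\le\ell_0$ and $(1-\tanh(\ell_0/r))\max_\K|\varphi|\le\beta$.

\medskip\noindent{\bf The tank system is stable.} Its Jacobian at the origin is $\operatorname{diag}(D_xf(0,0),-\lambda)$, which gives (S1). The exact solution has $\ell(t)=\Lambda(u_t)$, where
\[
\Lambda(v)=\int_{-\infty}^0e^{\lambda s}\,v(s)\cdot\tilde h\big(X(v(s+\cdot)),v(s)\big)\,ds
\]
is continuous by dominated convergence. Given $\eta\in(0,1]$, the $x$-component of a $\delta$-trajectory stays within $\eta$ of $X(u_t)$ if $\delta$ is small. Variation of constants then gives $|\ell(t)-\Lambda(u_t)|\le(\delta+C\eta)/\lambda$, with $C$ independent of $u$, $t$, $\eta$, and $\delta$. This proves (S2). It also shows that $\mathcal R$ is compact.

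\medskip\noindent{\bf The error.} We have $|w|^2/\sqrt{|w|^2+\iota^2}\ge|w|-\iota$. Lemma \ref{discount} therefore gives, along exact solutions,
\[
\ell(t)\ge\int_0^te^{-\lambda(t-s)}\big(u\cdot F(u)+a|u|-a\iota\big)\,ds\ge\beta[u_t]-\ell_0.
\]
Consequently, at each time,
\begin{equation}\label{dich}
\ell(t)\ge\ell_0\qquad\text{or}\qquad\big(\,|x(t)|\le r_0/2\ \text{ and }\ |F(u)(t)|\le\beta\,\big).
\end{equation}
In both cases $|1-\tanh(\ell/r)|\,|F(u)|\le2\beta$. Hence $|F_1(u)-F(u)|\le2\beta+a+\mu M=\Delta(F)+\eps$.

\medskip\noindent{\bf The storage function.} Let $S(x,\ell)=\frac\alpha2|x|^2+r\log\cosh(\ell/r)$ with $\alpha>0$. Then
\begin{equation}\label{balance}
\nabla S\cdot f_1(\xi,w)-w\cdot h_1(\xi,w)=\alpha\,x\cdot f(x,w)-\lambda\ell\tanh(\ell/r)-\mu|w|^2.
\end{equation}
By \eqref{dich}, $\mathcal R$ is contained in $O=O_1\cup O_2$, where
\[
O_1=\{|x|<r_0\},\qquad O_2=\{|x|<1+\max\nolimits_\K|X|,\ \ell>\ell_0/2\}.
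\]
Let $|w|\le M+1$. On $O_1$ we have $x\cdot f(x,w)\le-c|x|^2+C_1|x||w|\le C_1^2|w|^2/(4c)$ for a constant $C_1$. On $O_2$ the function $x\cdot f(x,w)$ is bounded, and $\ell\tanh(\ell/r)$ is bounded below by a positive constant. For small $\alpha$, the right-hand side of \eqref{balance} is thus nonpositive on both sets. \qed

\subsection{Proof of Proposition \ref{gradprop}}

Both this proof and the next rely on the following estimate, which does not depend on the length of the time interval.

\begin{lemma}\label{track}
Let $\sigma>0$. Let $z$ be a $C^1$ curve and $z^*$ a $C$-Lipschitz curve on $[0,t_1]$, with $z(0)=z^*(0)$. Suppose that $|\sigma\dot z+K(t)(z-z^*)|\le\rho$ for symmetric matrices $K(t)\ge\Id$. Then $|z-z^*|\le\rho+\sigma C$ on $[0,t_1]$.
\end{lemma}

\begin{proof}
Almost everywhere, $\frac\sigma2\frac d{dt}|z-z^*|^2\le-|z-z^*|\,\big(|z-z^*|-\rho-\sigma C\big)$. Thus $|z-z^*|$ starts at $0$ and cannot increase while it exceeds $\rho+\sigma C$.
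\end{proof}

\noindent{\bf Tolerances.} Choose $\eta>0$ so that the closed $2\eta$-neighborhood $\mathcal R_{2\eta}$ of $\mathcal R$ lies in $O$, and so that
\begin{equation}\label{tol}
|h_1(\xi,w)-h_1(\xi',w)|\le\eps/2\qquad\text{if }\xi'\in\mathcal R,\ |\xi-\xi'|\le\eta,\ |w|\le M.
\end{equation}
Let $\delta_1\in(0,\eps/4]$ correspond to $\eta$ in condition (S2) for the tank system. Put $\mathcal D=\mathcal R_{2\eta}\times\{|w|\le M+1\}$.

\medskip\noindent{\bf The mobility matrix.} Define the desired velocity and the available force, both in $\R^{d+1+m}$, by
\[
Z(\xi,w)=\big(f_1(\xi,w),h_1(\xi,w)\big),\qquad\psi(\xi,w)=\big(-\nabla S(\xi),w\big).
\]
Inequality \eqref{diss} says that $Z\cdot\psi\ge0$ on $\mathcal D$. Also $|Z|\le C|\psi|$ on $\mathcal D$ for some $C$, because $Z(0,0)=0$ and $|\nabla S(\xi)|$ is bounded below by a positive multiple of $|\xi|$ on bounded sets. For $\alpha>0$, set $Z_\alpha=Z+\alpha\psi$ and
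\[
\mathsf M_0=\alpha\Id+\frac{Z_\alpha Z_\alpha^T}{Z_\alpha\cdot\psi+\alpha^2}.
\]
On $\mathcal D$ the denominator is at least $\alpha|\psi|^2+\alpha^2$. Hence $\mathsf M_0$ is smooth, symmetric, and positive definite near $\mathcal D$. On $\mathcal D$ we have
\[
|\mathsf M_0\psi-Z|=\Big|2\alpha\psi-\frac{\alpha^2Z_\alpha}{Z_\alpha\cdot\psi+\alpha^2}\Big|\le2\alpha|\psi|+\frac{\alpha(C+\alpha)|\psi|}{|\psi|^2+\alpha}\le2\alpha|\psi|+\frac{(C+\alpha)\sqrt\alpha}2.
\]
Fix $\alpha$ so that this is at most $\delta_1/2$. Interpolating with the identity by a cutoff function, we modify $\mathsf M_0$ outside $\mathcal D$ so that it is smooth and positive definite everywhere, and equals $\Id$ outside a compact set. Choose a cube of side $\Pi$ that contains this set and $\mathcal D$ in its interior, and extend $\mathsf M_0$ periodically from that cube.

\medskip\noindent{\bf The gradient system.} Write $\zeta=(\xi,\theta,w)\in\R^{d+1}\times\R^m\times\R^m$. For $\kappa\in(0,1)$, take $\delta=\kappa$ and
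\[
U(\zeta)=S(\xi)+\kappa\sum_{i=1}^m\log\cosh\theta_i+\frac\kappa2|w|^2,\qquad Pu=(0,u,\kappa u),\qquad
\mathsf M(\zeta)=\begin{bmatrix}\mathsf M_0(\xi,w)&0\\0&\kappa^{-2}\Id_m\end{bmatrix}.
\]
Then $\phi=\big(-\nabla S(\xi),\ u-\kappa\tanh\theta,\ \kappa(u-w)\big)$, with $\tanh$ applied componentwise.

Consider a $\delta$-trajectory, and an interval $[0,t_1]$ on which $(\xi,w)\in\mathcal D$. The constants implicit in $\mathcal O(\cdot)$ below do not depend on $\kappa$, $u$, $t_1$, or the trajectory. The last block of \eqref{grad} gives $|\kappa\dot w+w-u|\le\kappa^2$. By Lemma \ref{track}, $|w-u|\le\kappa^2+\kappa L$, and therefore $\kappa\dot w=\mathcal O(\kappa)$. The first block gives
\[
(\dot\xi,\dot\theta)=\mathsf M_0(\xi,w)\,\psi(\xi,w)+\mathcal O(\kappa).
\]
Since $Z(\xi,w)=Z(\xi,u)+\mathcal O(\kappa)$, for small $\kappa$ we obtain
\[
|(\dot\xi,\dot\theta)-Z(\xi,u)|\le\delta_1/2+\mathcal O(\kappa)\le\delta_1,\qquad|w|\le M+1/2.
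\]
Thus $\xi$ is a $\delta_1$-trajectory of the tank system, and it stays within $\eta$ of the exact solution, which lies in $\mathcal R$. The pair $(\xi,w)$ starts in the interior of $\mathcal D$, and we have shown that it cannot reach the boundary. The estimates therefore hold on the whole domain of the trajectory. In particular $|\phi|$ is bounded by a constant $R$. Finally, \eqref{tol} gives
\[
|P^T\dot\zeta-F_1(u)|=|\dot\theta+\kappa\dot w-F_1(u)|\le\delta_1+\mathcal O(\kappa)+\eps/2,
\]
which is at most $\eps$ for small $\kappa$. \qed

\subsection{Proof of Proposition \ref{mechprop}}

\noindent{\bf The potential.} Since $\mathsf M$ is periodic, there is $b>0$ such that $\mathsf M^{-1}-b^2\Id_N$ is positive definite everywhere. Apply Theorem \ref{NK} to this metric. The Fej\'er means of the resulting map converge to it in $C^1$. After subtracting a constant, we obtain a trigonometric polynomial $\Psi:\R^N\to\R^{N+1}$ with $\Psi(0)=0$ such that $A=D\Psi$ satisfies
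\begin{equation}\label{metric}
\big|(b^2\Id_N+A^TA)^{-1}-\mathsf M\big|\le\frac{\delta}{2(R+1)}\qquad\text{on }\R^N.
\end{equation}
All derivatives of $\Psi$ are bounded. Write $q=(b\zeta,z)\in\R^N\times\R^{N+1}$, and for $\sigma\in(0,1)$ define
\[
V_0(q)=U(\zeta)+\frac1{2\sigma}|z-\Psi(\zeta)|^2,\qquad B_0u=(b^{-1}Pu,0).
\]
Consider the system
\begin{equation}\label{light}
\sigma^2\ddot q+\dot q=\Phi:=B_0u-\nabla V_0(q),\qquad y=B_0^T\dot q=P^T\dot\zeta,\qquad q(0)=\dot q(0)=0.
\end{equation}
In the variable $\sigma q$, this is the well with $\gamma=\sigma^{-2}$, $B=B_0/\sigma$, and $V=V_0(\cdot/\sigma)$. It has $2N+1$ degrees of freedom, and its potential has the form \eqref{form}. It remains to show that, for small $\sigma$ and all $u\in\U$, the curve $\zeta$ is a $\delta$-trajectory of \eqref{grad} on every interval $[0,t_1]\subset I$.

\medskip\noindent{\bf The equations of motion.} Let $\chi=(\Psi(\zeta)-z)/\sigma$ be the force exerted by the stiff spring, and let $\varrho=(\varrho_1,\varrho_2)=\dot q-\Phi$. We have $\Phi=\big(b^{-1}(\phi-A^T\chi),\chi\big)$, so
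\begin{equation}\label{zetadot}
\dot\zeta=b^{-2}(\phi-A^T\chi)+b^{-1}\varrho_1,\qquad\dot z=\chi+\varrho_2.
\end{equation}
Set $K=\Id_{N+1}+b^{-2}AA^T$ and $\chi^*=A(b^2\Id_N+A^TA)^{-1}\phi$. Direct multiplication shows that
\begin{equation}\label{ident}
K\chi^*=b^{-2}A\phi,\qquad b^{-2}(\phi-A^T\chi^*)=(b^2\Id_N+A^TA)^{-1}\phi.
\end{equation}
Since $\sigma\dot\chi=A\dot\zeta-\dot z$, it follows that
\begin{equation}\label{chidot}
\sigma\dot\chi+K(\chi-\chi^*)=b^{-1}A\varrho_1-\varrho_2.
\end{equation}
Because $u(0)=0$, the quantities $\phi$, $\chi$, $\chi^*$, $\Phi$, and $\varrho$ all vanish at $t=0$.

\medskip\noindent{\bf Uniform estimates.} Suppose that
\begin{equation}\label{boot}
|\phi|\le R+1\quad\text{and}\quad|\varrho|\le\sigma\qquad\text{on }[0,t_1].
\end{equation}
In the following steps, all bounds and Lipschitz constants are independent of $\sigma$, $u$, and $t_1$.
\begin{enumerate}
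\item By \eqref{chidot}, $\sigma\dot\chi+K\chi=\mathcal O(1)$. Lemma \ref{track}, with the zero curve as reference, gives $\chi=\mathcal O(1)$. Then $\dot\zeta=\mathcal O(1)$ by \eqref{zetadot}.
\item The input is $L$-Lipschitz, and $\nabla^2U$ and $D^2\Psi$ are bounded. Hence $\phi$, $A$, and $\chi^*$ are bounded Lipschitz functions of time.
\item Lemma \ref{track} applied to \eqref{chidot} gives $\chi-\chi^*=\mathcal O(\sigma)$. Inserting this in \eqref{chidot} gives $\dot\chi=\mathcal O(1)$. Thus $\Phi$ is Lipschitz in time.
\item Equation \eqref{light} reads $\sigma^2\frac{d}{dt}\dot q+(\dot q-\Phi)=0$. Lemma \ref{track} gives $\varrho=\mathcal O(\sigma^2)$.
\item By step 3, \eqref{metric}, \eqref{zetadot}, and \eqref{ident}, we have $|\dot\zeta-\mathsf M(\zeta)\phi|\le\delta/2+\mathcal O(\sigma)$.
\end{enumerate}
Fix $\sigma$ so small that step 4 gives $|\varrho|\le\sigma/2$ and step 5 makes $\zeta$ a $\delta$-trajectory on $[0,t_1]$. Proposition \ref{gradprop} then gives $|\phi|\le R$ there. Both inequalities in \eqref{boot} have been strictly improved. They hold strictly at $t=0$, so by continuity they hold for every $t_1\in I$. Proposition \ref{gradprop} now yields $|y-F_1(u)|\le\eps$ on $I$. \qed

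\subsection{Proof of Proposition \ref{bathprop}}

Let $(V,B,\gamma)$ be a well with $\gamma>0$, and let $q$ denote its solution. Put $\omega_j=(2j-1)\pi/(2T)$ and $c=\sqrt{2\gamma/T}$, and define
\begin{equation}\label{bath}
V_k(q,z_1,\dots,z_k)=V(q)+\frac12\sum_{j=1}^k|\omega_jz_j-cq|^2,\qquad z_j\in\R^n.
\end{equation}
In suitable linear coordinates this is $V$ plus a positive-definite quadratic form in new variables, so it is an admissible potential. Consider the lossless well with this potential and with input force $(Bu,0,\dots,0)$. Let $q_k$ be the first block of its solution. Solving $\ddot z_j=\omega_j(cq_k-\omega_jz_j)$ with zero initial data gives $cq_k-\omega_jz_j=c\cos(\omega_j\cdot)*\dot q_k$, where $*$ is convolution on $[0,t]$. Therefore
\[
\ddot q_k+\Gamma_k*\dot q_k+\nabla V(q_k)=Bu,\qquad\Gamma_k(t)=c^2\sum_{j=1}^k\cos\omega_jt.
\]
For every continuous $v$,
\begin{equation}\label{postype}
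\int_0^tv\cdot(\Gamma_k*v)\,ds=\frac{c^2}2\sum_{j=1}^k\Big|\int_0^te^{i\omega_js}v(s)\,ds\Big|^2\ge0.
\end{equation}
The primitive $\Sigma_k(t)=\int_0^t\Gamma_k=\frac{4\gamma}\pi\sum_{j\le k}\frac{\sin\omega_jt}{2j-1}$ is a partial sum of the sine series of the constant $\gamma$ on $(0,2T)$. Thus $\Sigma_k\to\gamma$ in $L^2(0,T)$. The functions $q$, $\dot q$, and $\ddot q$ are bounded on $I$ uniformly in $u$, and $\dot q(0)=0$. Hence
\[
\rho_k:=\gamma\dot q-\Gamma_k*\dot q=(\gamma-\Sigma_k)*\ddot q\ \longrightarrow\ 0\qquad\text{uniformly on }\U\times I.
\]
The difference $E=q_k-q$ satisfies $\ddot E+\Gamma_k*\dot E=\nabla V(q)-\nabla V(q_k)+\rho_k$. We take the inner product with $\dot E$, integrate, and use \eqref{postype}. As long as $|E|\le1$, this gives
\[
\tfrac12|\dot E(t)|^2\le\int_0^t\big(C|E|+|\rho_k|\big)|\dot E|\,ds,
\]
with $C$ independent of $k$ and $u$. Adding $\frac12|E(t)|^2\le\int_0^t|E||\dot E|\,ds$ and applying Gronwall's inequality, we obtain $|E|+|\dot E|\le C'\sup|\rho_k|$. For large $k$ the condition $|E|\le1$ therefore persists on $I$, and $B^T\dot q_k\to B^T\dot q$ uniformly on $\U\times I$. \qed

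\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cost}}

The lower bound in (i) is \eqref{lip} with $\Delta(G)=0$.

If $F$ is the filter of a stable system of dimension $d$, apply Propositions \ref{tankprop}, \ref{gradprop}, and \ref{mechprop} with $\eps/2$ in place of $\eps$. We obtain a well of the form \eqref{form} with $2N+1=2d+4m+3$ degrees of freedom and $\|F-G\|\le\Delta(F)+\eps$. This proves (ii).

For a general $F\in\FM$, Proposition \ref{reservoir}(i) gives a stable system whose filter $F_0$ satisfies $\|F-F_0\|\le\eps/3$. By \eqref{lip}, $\Delta(F_0)\le\Delta(F)+\eps/3$. Part (ii), applied to $F_0$ and $\eps/3$, completes the proof of (i). Part (iii) follows from (i), applied with $\eps/2$, and Proposition \ref{bathprop}.

For the corollary, let $G$ be given by (ii) for $\widehat F$. If $F$ is passive, then $\Delta(\widehat F)\le\|\widehat F-F\|$ by \eqref{lip}. Hence $\|G-F\|\le\Delta(\widehat F)+\eps+\|\widehat F-F\|\le2\|\widehat F-F\|+\eps$. \qed

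\subsection{Proof of Proposition \ref{obs}}

Let $\mathbf e$ be a unit vector in $\R^m$.

\medskip\noindent{\bf Proof of part (i).} Let $W=\max_{s\le t}\int_0^su\cdot y$. The energy balance gives $|\dot q|^2\le2W$ on $[0,t]$, and hence $|q(t)|\le t\sqrt{2W}$. Since $\int_0^sy=B^Tq(s)$, taking the inner product of \eqref{well} with $q$ and integrating gives
\[
\int_0^tu\cdot B^Tq\,ds=q(t)\cdot\dot q(t)-\int_0^t|\dot q|^2ds+\frac\gamma2|q(t)|^2+\int_0^tq\cdot\nabla V(q)\,ds\ge-4tW.
\]
This is \eqref{virial}. Now let $\tau=\min(1,T/3)$ and $\iota>0$, and define the fading memory filter
\[
F(u)(t)=\iota\,u(t)-\big(1-|u(t)|/\iota\big)_+\,|u(t-\tau)|^2\,\mathbf e.
\]
It is passive because $u(t)\cdot F(u)(t)\ge\iota|u(t)|^2-\iota|u(t-\tau)|^2$. Take $u(t)=(\beta(t)+\beta(t-2\tau))\mathbf e\in\U$, where $\beta\ge0$ is a nonzero pulse supported in $[0,\tau]$. On $[0,3\tau]$ the output is $\iota u(t)-\beta(t-\tau)^2\mathbf e$. At $t=3\tau$, the left-hand side of \eqref{virial} equals $-\big(\int\beta\big)\big(\int\beta^2\big)+\mathcal O(\iota)$, while the right-hand side is $\mathcal O(\iota)$. The inequality thus fails for small $\iota$. For this fixed input, both sides depend continuously on $y\in C([0,3\tau],\R^m)$. It therefore fails for all filters in a neighborhood of $F$.

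\medskip\noindent{\bf Proof of part (ii).} Take $u\in\U$ with $u(t)=M\mathbf e$ for $t\ge t_0$. After $t_0$, the quantity $\frac12|\dot q|^2+V(q)-M\mathbf e\cdot B^Tq$ is nonincreasing. Since $V$ is superlinear, $q$ is bounded. The time average of $y=B^T\dot q$ therefore tends to $0$, while that of $u$ tends to $M\mathbf e$. Hence $\sup_t|y-u|\ge M$. \qed

\subsection{Proof of Theorem \ref{rates}}

\noindent{\bf Upper bound in (i).} Let $F\in\PL$. Proposition \ref{reservoir}(i) gives a stable model of dimension $mk$ with error $\mathcal O(1/k)$. Corollary \ref{cost} converts it into a well with $2mk+4m+3$ degrees of freedom and error $\mathcal O(1/k)$. This proves the bound for $n\ge6m+3$. For smaller $n$, use $B=0$ and $\|F\|\le M$.

\medskip\noindent{\bf Lower bound in (i).} We use the Borsuk--Ulam theorem, as is customary for nonlinear widths \cite{DHM}. Let $\tau=\min(1,T/2)$ and $a_0=\min(M,L\tau/2)$, and let $\mathbf e\in\R^m$ be a unit vector. Divide $[0,\tau]$ into $k$ equal intervals, and let $\beta_j$ be the symmetric tent function of height $a_0/k$ on the $j$-th one. For $s\in[-1,1]^k$, the input $u^s=\sum_js_j\beta_j\mathbf e$ belongs to $\U$.

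The filter $F(u)(t)=\frac14\big(u(t)+u(t-\tau)\big)$ is passive by the Cauchy--Schwarz inequality. Its Lipschitz constant is at most $(1+e^\tau)/4<1$, so $F\in\PL$. Let $G$ be the filter of a system \eqref{ss} of dimension at most $2n$, and take $k=2n+1$. The state at time $\tau$ is a continuous function of $s$ on the boundary of $[-1,1]^k$. By the Borsuk--Ulam theorem, it takes the same value at two points $s$ and $-s$ of that boundary. Both inputs vanish after $\tau$, so $G(u^s)=G(u^{-s})$ on $[\tau,2\tau]$. However, $F(u^s)$ and $F(u^{-s})$ differ by $a_0/(2k)$ somewhere in that interval. Hence $\|F-G\|\ge a_0/(4k)$.

\medskip\noindent{\bf Upper bound in (ii).} The map $v\mapsto(r\mapsto r\,v(\log r))$ embeds $(\K,\|\cdot\|_*)$ isometrically into the $(M+L)$-Lipschitz maps $[0,1]\to\R^m$ that vanish at $0$, with the uniform norm. This class has metric entropy $\mathcal O(1/\eps)$ \cite{KT}. Thus, for every $\eps>0$, the set $\{u_t\mid u\in\U,\ t\in I\}$ contains an $\eps$-net with at most $\exp(C_0/\eps)$ points, for a constant $C_0$.

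Take $\eps=2C_0/\log\nu$, so that the net has at most $\sqrt\nu$ points. Measure each of them $\lfloor\sqrt\nu\rfloor$ times and average the results. The largest error $\Xi$ among these averages satisfies $\mathbb E\,\Xi=\mathcal O(\nu^{-1/4}\sqrt{\log\nu})$, by the Gaussian maximal inequality. By the Arzel\`a--Ascoli theorem, $\PL$ contains a finite $\eps$-net for $\|\cdot\|$. Let $\widehat F$ be the first element of this net that minimizes the largest deviation from the averages. That deviation is at most $\eps+\Xi$. Hence $\widehat F$ and $F$ differ by at most $\eps+2\Xi$ at the measured histories, and $\|\widehat F-F\|\le3\eps+2\Xi$. By part (i), each of the finitely many candidates $\widehat F$ can be replaced by a filter in $\W_{\lceil\log\nu\rceil}$ at distance $\mathcal O(1/\log\nu)$.

\medskip\noindent{\bf Lower bound in (ii).} Take $k=\lceil\log_2(2\nu)\rceil$. For $s\in\{-1,1\}^k$, modify $u^s$ after time $\tau$ so that it rises linearly to $a_0\mathbf e$ at time $2\tau$ and then stays constant. Let $v^s$ be its history at time $2\tau$. These histories are $2\eps$-separated for $\|\cdot\|_*$, where now $\eps=e^{-2}a_0/k\le M$. The functionals
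\[
\varphi_s(v)=\frac{v(0)}{2M}\,\big(\eps-\|v-v^s\|_*\big)_+
\]
are $1$-Lipschitz and satisfy $v(0)\cdot\varphi_s(v)\ge0$. They define filters $F_s\in\PL$ with $\|F_s\|\ge a_0\eps/(2M)$, and the sets $\{\varphi_s\ne0\}$ are pairwise disjoint.

Run any learner on the zero filter. Its experiments meet at most $\nu$ of these $2^k\ge2\nu$ sets. Hence there is an $s$ whose set is avoided with probability at least $1/2$. On that event, the run on $F_s$ with the same noise and the same internal randomness is identical and returns the same estimate. By the triangle inequality, the expected errors for the targets $0$ and $F_s$ add up to at least $\|F_s\|/2$. One of them is therefore at least $a_0\eps/(8M)\ge c/\log\nu$. \qed

\end{document}
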